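# Bin Packing with Group Constraints within OPT + polylog(OPT) Bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm for bin packing with clique-graph conflicts that uses $\mathrm{OPT}+O(\log^7 \mathrm{OPT})$ bins. The result holds for any partition matroid constraint, and relative to the configuration LP. The best previous additive error was $O(\mathrm{OPT}/(\log\log \mathrm{OPT})^{1/17})$.

## 1. Introduction

An instance of *bin packing with a partition matroid* is a set $E$ of $n$ items with rational sizes $s(e)\in(0,1]$, partitioned into groups. Each group $G$ has an integer capacity $k_G\ge1$. A *configuration* is a set $C\subseteq E$ with $s(C)\le1$ and $|C\cap G|\le k_G$ for all $G$. We seek a partition of $E$ into the minimum number OPT of configurations. The case where every $k_G=1$ is *bin packing with clique-graph conflicts*. The configuration LP has value

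$$\mathrm{LP}=\min\Big\{\sum_C x_C:\ x\ge0,\ \sum_{C\ni e}x_C=1\text{ for all }e\Big\}\le \mathrm{OPT}.$$

### Previous results

Doron-Arad, Kulik and Shachnai gave an APTAS for clique-graph conflicts [1]. They later gave an AFPTAS for partition matroids, and a polynomial-time algorithm using

$$\mathrm{OPT}+O\big(\mathrm{OPT}/(\log\log\mathrm{OPT})^{1/17}\big)$$

bins [2]. To our knowledge this is the best previous guarantee, even for clique-graph conflicts.

For classical bin packing, Karmarkar and Karp [3] obtained additive error $O(\log^2\mathrm{OPT})$, and Hoberg and Rothvoss [4] obtained $O(\log \mathrm{OPT})$. Eisenbrand, Kakimura, Rothvoss and Sanità [5] proved polylogarithmic additive gaps when any item may replace any larger item. That property holds for a single group but fails for several. Doron-Arad [6], building on a construction of OpenAI, showed that additive error $o(\log^*\mathrm{OPT})$ is NP-hard already for classical bin packing.

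### New results

**Theorem 1.** A deterministic polynomial-time algorithm packs every instance of bin packing with a partition matroid into at most $\mathrm{LP}+O(\log^7(\mathrm{LP}+2))$ bins.

The hidden constant is absolute. In particular, this one algorithm uses at most $(1+\varepsilon)\mathrm{OPT}+O(\log^7(1/\varepsilon))$ bins for all $\varepsilon\in(0,1/2)$ simultaneously. We do not know whether the exponent 7 can be lowered to the classical exponent 1.

The main step is a rounding theorem for a more general model, that of transversal matroids. A *coloured instance* has items $E$ with rational sizes in $[0,1]$, a set $\Gamma$ of colours, and a set of *allowed pairs* $(e,\gamma)\in E\times\Gamma$.

A *bundle* is a set $S$ of allowed pairs with distinct colours; an item may occur in it more than once. We write $s(S)=\sum_{(e,\gamma)\in S}s(e)$ for its size, $\mathrm{col}(S)$ for its set of colours, and $S|Y$ for its pairs with colour in $Y$.

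A *packing* is a collection of bundles of size at most 1 in which each item occurs exactly once. A *fractional packing in $m$ bins* consists of $m$ probability distributions on bundles of size at most 1, such that the expected total number of occurrences of each item is 1.

**Theorem 2.** Given an explicitly listed fractional packing in $m$ bins, one can compute in deterministic polynomial time a packing in $m+O(\log^7(|E|+|\Gamma|+m))$ bins.

### Idea of the proof

Linear shifting [7] puts an item in the place of a larger one. This is safe only within a colour, and shifting each colour separately loses items from every colour.

We shift sets of items instead. For a set $V$ of colours, the $V$-part of a bin can safely be replaced by any smaller $V$-part of another bin. Shifting loses polylogarithmically many $V$-parts. We can afford this for $2^i$ sets $V$ if their parts have size about $2^{-i}$, as happens for random sets when items are small.

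To deal with large items, we fix items in bins from large to small, in logarithmically many levels. Each level also halves the colour classes, so every bin has few fixed items in each class. Hash trees then supply the sets $V$ that avoid the fixed colours.

The link between shifting and prefix discrepancy is due to [8], and treating sets of items as units is in the spirit of the containers of [4]. Our two-level hashing follows [9]. Section 5 adapts the eviction idea and a vertex-counting argument from [1, 2].

## 2. Tools

We use the method of conditional expectations in the following form. Suppose $A(f)$ is a sum of polynomially many products $\prod_\gamma a_\gamma(f(\gamma))$ with rational factors, where the $f(\gamma)$ are independent and uniform on a set of polynomial size. Then we can find $f$ with $A(f)\le\mathbb E A$ in polynomial time.

We also use the deterministic form, due to Levy, Ramadas and Rothvoss, of the Lovett–Meka theorem [10].

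**Partial colouring theorem** [11, Theorem 1]. Let $v_1,\dots,v_k\in\mathbb R^p$ and $\xi^0\in[-1,1]^p$. Let $\lambda_i\ge0$ satisfy $\sum_i\exp(-\lambda_i^2/16)\le p/32$. In deterministic polynomial time one can find $\xi\in[-1,1]^p$ with at least $p/2$ coordinates equal to $\pm1$ and with $\langle v_i,\xi-\xi^0\rangle\le c_0\lambda_i\|v_i\|_2$ for all $i$. Here $c_0$ is an absolute constant.

The next lemma is a multiple-choice variant of the discrepancy bounds for permutations [12, 13].

**Lemma 3 (selection).** Let $M$ *options* be partitioned among *agents*. Option $o$ has a rational mass $x_o>0$ and a rational cost $\varphi_o$, and each agent's masses sum to 1. We are given *lists*, each a sequence of distinct options, and every option lies in at most $\Delta\ge2$ lists.

In polynomial time we can choose one option per agent so that the indicator vector $y$ of the choice satisfies $\varphi\cdot y\le\varphi\cdot x$ and

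$$|y(P)-x(P)|=O\big(\sqrt{\Delta\log\Delta}\,\log 2M\big)$$

for every prefix $P$ of every list.

*Proof.* We change the masses in rounds. Call an option *active* if its mass is in $(0,1)$, and suppose there are $a\ge192$ active options. An agent with an active option has at least two. So we can form $p\ge a/3\ge64$ disjoint pairs of active options, each pair within one agent.

Write the masses of a pair with total mass $\tau$ as $\tau(1+\xi_j)/2$ and $\tau(1-\xi_j)/2$. We vary $\xi\in[-1,1]^p$, which preserves the agent sums.

Restrict each list to the paired options. Cut it into consecutive full blocks of $512\Delta$ options, followed by at most one shorter block. Impose the following constraints.

* The cost does not increase. This is one constraint with $\lambda=0$.
* The mass of each full block is unchanged. There are at most $p/256$ full blocks, each giving two constraints with $\lambda=0$.
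* The mass of each initial segment of each block changes by $O(\sqrt{\Delta\log\Delta})$. There are at most $2p\Delta$ segments. Each gives two constraints, with $\|v\|_2\le\sqrt{512\Delta}$ and $\lambda=4\sqrt{\ln(512\Delta)}$.

The sum in the partial colouring theorem is at most $1+p/128+p/128\le p/32$. Hence we can make at least $p/2\ge a/6$ masses vanish, while each prefix changes by $O(\sqrt{\Delta\log\Delta})$.

To keep the numbers rational and short, we then pass to a vertex of the linear system expressing these conditions, with the same masses set to zero and the error bound rounded up to an integer. Encoding lengths grow only additively, by a polynomial, in each round.

After $O(\log 2M)$ rounds, fewer than 192 options are active. Each agent now takes its cheapest option of positive mass. This changes each prefix by less than 192. ∎

**Lemma 4 (shifting).** Let supplies $\alpha_1,\dots,\alpha_k\ge0$, capacities $\beta_1,\dots,\beta_k\ge0$ and $D\ge 0$ satisfy $\sum_{j\le i}\alpha_j\le D+\sum_{j\le i}\beta_j$ for all $i$. Then all but at most $D$ of the supply can be routed so that supply from $j$ goes only to indices $i\le j$, and each $i$ receives at most $\beta_i$. The routing is integral if the data are.

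*Proof.* Lay out the supplies as consecutive intervals starting at $-D$, and the capacities as consecutive intervals starting at $0$. Discard the supply to the left of $0$. Send every other point of supply to the capacity interval containing it. By hypothesis, supply interval $j$ ends no later than capacity interval $j$. ∎

In the rest of this section and in Sections 3 and 4, put

$$N=\max\{2^{10},\,|E|+|\Gamma|+m\},\qquad L=\lceil\log_2N\rceil,\qquad \ell=2L+1,\qquad r=18L.$$

Let $R$ be the least power of two with $R\ge4r^2$. Then $R=O(L^2)$ and $R\le2^\ell$.

A *code* on $Y\subseteq\Gamma$ is an injection $Y\to\{0,1\}^\ell$. Let $w:Y\to[0,1]$ and $H\subseteq Y$. A code is *good* for $(w,H)$ if for all $\gamma\in H$ and $0\le i\le\ell$,

$$w\big(\{\gamma'\ne\gamma:\ \gamma'\text{ and }\gamma\text{ have the same first }i\text{ bits}\}\big)<R\,2^{-i}.\tag{1}$$

**Lemma 5 (codes).** Suppose we are given at most $N^2$ pairs $(w,H)$, each with $w(Y)\le r$ and $w=1$ on $H$. In polynomial time we can find at most $\ell$ codes such that each pair has a good one among them.

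*Proof.* It suffices to find a code good for at least half of any nonempty family $\mathcal W$ of such pairs. We can then repeat on the remaining pairs, and $N^22^{-\ell}<1$.

We choose the bit positions one at a time. For $(w,H)\in\mathcal W$ and $\gamma\in H$, let $X_i(w,H,\gamma)$ be $2^i$ times the left side of (1), except that its value is frozen once it is at least $R$. Let $p_i$ count the unordered pairs of distinct colours of $Y$ with the same first $i$ bits. Put

$$\Psi_i=\frac1{R|\mathcal W|}\sum_{(w,H)\in\mathcal W}\ \sum_{\gamma\in H}X_i(w,H,\gamma)+\frac{2^ip_i}{2N^2}.$$

Since $|H|\le r$, we have $\Psi_0\le r^2/R+1/4\le1/2$. If the next bits are independent and uniform, then $\mathbb E\Psi_{i+1}=\Psi_i$. By conditional expectations we can therefore reach $\Psi_\ell\le1/2$.

As $2^\ell\ge2N^2$, this forces $p_\ell=0$, so the map is injective. Each pair $(w,H)$ for which the code is not good contributes at least $1/|\mathcal W|$ to $\Psi_\ell$. So the code is good for at least half of the pairs. ∎

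## 3. The refinement step

A *state* consists of the following data.

* A partition $\mathcal P$ of $\Gamma$ into nonempty *zones*, and a *threshold* $t>0$. A *cell* is a pair $(b,Z)$ of a bin $b\in\{1,\dots,m\}$ and a zone $Z$.
* For each bin $b$, a bundle $F_b$ of *fixed* pairs.
* For each cell, a *budget* $c_{b,Z}\ge0$ and a probability distribution on bundles $S$. Every such $S$ has $\mathrm{col}(S)\subseteq Z\setminus\mathrm{col}(F_b)$ and $s(S)\le c_{b,Z}$, and contains only items of size at most $t$.
* A nonnegative *waste* vector $z$, indexed by the allowed pairs.

We require two conditions:

**(A)** $s(F_b)+\sum_Zc_{b,Z}\le1$ for each bin $b$.

**(B)** For each item, its number of fixed occurrences, its expected number of occurrences in the cells, and its waste sum to 1.

The *height* of a cell and the norm of the waste are

$$h(b,Z)=|\mathrm{col}(F_b)\cap Z|+\frac{c_{b,Z}}t,\qquad \|z\|=\max\Big\{\sum_{e,\gamma}s(e)z_{e,\gamma},\ \max_\gamma\sum_ez_{e,\gamma}\Big\}.$$

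A *scenario* is a triple $\sigma=(b,Z,S)$ such that $S$ has positive probability $\mu_\sigma$ in the cell $(b,Z)$. A state is *sparse* if $\mu$ and $z$ together have at most $N^2$ positive entries.

Any state can be made sparse while increasing $\|z\|$ by at most 1. Keep the zones, fixed pairs and budgets, and regard the positive entries of $\mu$ and $z$ as nonnegative variables. Require total probability 1 in each cell, condition (B), and waste norm at most $\lceil\|z\|\rceil$. These are at most $m|\Gamma|+|E|+|\Gamma|+1\le N^2$ linear constraints, so any vertex is sparse.

The encoding length of this vertex is polynomial in that of the instance. All our budgets will be integer combinations of item sizes and 1. Thus neither supports nor encoding lengths accumulate from step to step.

**Lemma 6 (refinement).** There is an integer $D=O(L^3)$ for which the following holds. Take a sparse state with rational costs $\varphi_\sigma$ on its scenarios. Let $\mathcal P'$ split each zone into at most two parts, and let $0<t'\le t$. Assume that every cell satisfies

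$$|\mathrm{col}(F_b)\cap Z|+c_{b,Z}/t'\le10L^2.\tag{2}$$

In polynomial time we can choose one scenario $(b,Z,S^*_{b,Z})$ per cell, and compute a sparse state with zones $\mathcal P'$, threshold $t'$, heights $h'$ and waste $z'$, such that:

1. The chosen scenarios have total cost at most $\sum_\sigma\mu_\sigma\varphi_\sigma$.
2. For each new zone $Z'\subseteq Z$, with $F_b$ denoting the old fixed bundle,
$$h'(b,Z')\le|\mathrm{col}(F_b)\cap Z'|+s(S^*_{b,Z}|Z')/t'.$$
3. $\|z'\|\le\|z\|+O(D)\cdot\big(L^2+L^4|\mathcal P'|(t+Lt')\big)$.

*Proof.* Call an item *large* if its size exceeds $t'$, and *small* otherwise. In a scenario $\sigma=(b,Z,S)$, a colour of $Z$ is *marked* if it is used by $F_b$ or by a large item in $S$. Define

$$w_\sigma(\gamma)=\begin{cases}1&\text{if }\gamma\text{ is marked},\\ s(e)/t'&\text{if }(e,\gamma)\in S\text{ and }e\text{ is small},\\0&\text{otherwise.}\end{cases}$$

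By (2), $w_\sigma(\Gamma)\le10L^2$.

**Step 1: sectors and trees.** For a uniformly random $f:\Gamma\to\{1,\dots,L\}$,

$$\mathbb E\sum_\sigma\sum_{j=1}^L\ \prod_{\gamma:f(\gamma)=j}(1+w_\sigma(\gamma))\le N^2L\exp(10L)\le2^{r}.$$

Find $f$ for which the sum is at most $2^r$. Since $2^w\le1+w$ on $[0,1]$, we get $w_\sigma(f^{-1}(j))\le r$ for all $\sigma$ and $j$.

A *sector* is a nonempty set $Z'\cap f^{-1}(j)$ with $Z'\in\mathcal P'$. There are at most $L|\mathcal P'|$ sectors, and at most $2L$ inside each old zone. In each sector, apply Lemma 5 to the weights and marked sets of the scenarios of the old zone containing it. Each scenario selects one good code in each sector of its zone.

A code defines a binary tree of depth $\ell$. The *node* indexed by a binary string contains the colours of the sector whose code starts with that string. Nodes with different sectors, codes or strings are regarded as different objects.

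**Step 2: decomposing a scenario.** Fix $\sigma=(b,Z,S)$ and consider the trees it selected. A node is *free* for $\sigma$ if it contains no marked colour, and either it is a root or its parent contains a marked colour.

Codes are injective, so each unmarked colour of $Z$ lies in exactly one free node. A free node that is not a root is the sibling of a node on the path to a marked colour. Hence $\sigma$ has at most $2L+10L^2\ell=O(L^3)$ free nodes.

For a free node $V$, call $S|V$ the *piece* of $\sigma$ at $V$. It contains only small items. If $V$ has depth $i$, then

$$s(S|V)\le2R\,2^{-i}t'.\tag{3}$$

For $i\ge1$ this follows from (1) at the parent of $V$. For $i=0$ it follows from $r\le2R$.

For each $(e,\gamma)\in S$ with $e$ large, let $U$ be the node of depth $\log_2R$ containing $\gamma$. Call $U$ a *dock* of $\sigma$, and $S|U$ the *parcel* of $\sigma$ at $U$. By (1), $w_\sigma(U\setminus\{\gamma\})<1$. This has three consequences.

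* The only marked colour in $U$ is $\gamma$. In particular $U\cap\mathrm{col}(F_b)=\emptyset$, and different large pairs have disjoint docks.
* The parcel consists of $(e,\gamma)$ and the pieces at free nodes below $U$.
* The parcel has size at most $t+t'\le2t$.

Every free node is either below a dock or disjoint from all docks.

**Step 3: selection.** We apply Lemma 3. The agents are the cells and the large items that are not yet fixed. There are three kinds of option.

* Each scenario $\sigma$ gives a *cell option* of mass $\mu_\sigma$ and cost $\varphi_\sigma$, belonging to its cell. This option *owns* the pieces of $\sigma$ that are not below a dock.
* Each large pair $(e,\gamma)$ in a scenario $\sigma$ gives an *item option* of mass $\mu_\sigma$, belonging to $e$. This option owns the pieces of $\sigma$ below the dock of that pair.
* Each entry $z_{e,\gamma}>0$ with $e$ large gives a *waste option* of mass $z_{e,\gamma}$, belonging to $e$.

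Item and waste options have cost 0. Each agent's masses sum to 1; for items this is (B). Every piece of $\sigma$ has exactly one owner, whose mass is $\mu_\sigma$.

We use the following lists.

* For each node $V$, the owners of the pieces at $V$, in nonincreasing order of piece size.
* For each node $U$ of depth $\log_2R$, two parallel lists. Order the scenarios having dock $U$ by nonincreasing parcel size. One list holds their cell options, and the other holds their item options for $U$.
* For each colour, its waste options in any order.
* All waste options, in nonincreasing order of item size.

There are $O(N^3)$ options, each in $O(L^3)$ lists. Lemma 3 chooses options with all prefix errors at most an integer $D=O(L^{5/2}\sqrt{\log L})=O(L^3)$. The chosen cell options define the bundles $S^*_{b,Z}$, and assertion 1 holds.

**Step 4: placing large items.** Replace the old waste of the large items by one unit for each chosen waste option.

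At each node $U$ of depth $\log_2R$, the two parallel lists have the same masses. So in corresponding prefixes their numbers of chosen options differ by at most $2D$. By Lemma 4, we can match all but at most $2D$ of the chosen item options at $U$ to distinct chosen cell options whose parcels at $U$ are at least as large.

If an item option with pair $(e,\gamma)$ is matched to a cell option of bin $b$, add $(e,\gamma)$ to the fixed pairs of $b$. If it is unmatched, add one unit of waste at $(e,\gamma)$.

The docks of the chosen scenarios of bin $b$ are pairwise disjoint and avoid $\mathrm{col}(F_b)$. Each receives at most one new pair. Hence the new fixed set $F'_b$ is a bundle.

**Step 5: redistributing small items.** Call a piece owned by a chosen option a *slot*. Apply Lemma 4 to the list of piece owners at each node $V$. The supply of a piece of $\sigma$ is $\mu_\sigma$. Its capacity is 1 if it is a slot, and 0 otherwise.

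Each slot receives mass at most 1 of pieces at $V$, none larger than the slot. Complete this to a probability distribution using the empty bundle. Add to the waste the unrouted pieces, weighted by their unrouted masses, which total at most $D$ per node. Also add the expected contents of the slots owned by unmatched item options.

**Step 6: the new cells.** Let $Z'\subseteq Z$ be a new zone, and define

$$c'_{b,Z'}=s(S^*_{b,Z}|Z')-s\big((F'_b\setminus F_b)|Z'\big).\tag{4}$$

Attach to $(b,Z')$ the slots, in the sectors of $Z'$, that are owned by the chosen option of $(b,Z)$ or by an item option matched to it.

The nodes of these slots are pairwise disjoint and avoid $\mathrm{col}(F'_b)$. Indeed, the cell option's own slots avoid its marked colours and its docks. The slots of an item option matched at dock $U$ lie at disjoint nodes inside $U\setminus\{\gamma\}$, where $\gamma$ is the only colour of $F'_b$ in $U$.

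The bundle $S^*_{b,Z}|Z'$ is the disjoint union of the cell option's own slots and its parcels in $Z'$. Each of these parcels was either dropped or replaced by one that is no larger. So the attached slots have total size at most $c'_{b,Z'}$, and in particular $c'_{b,Z'}\ge0$.

The distribution of the new cell is that of the union of the contents of its slots. We sample all the slots from one common uniform random number, which keeps the support polynomial. By the last two paragraphs, every outcome is a bundle permitted in this cell.

By (4),

$$s(F'_b)+\sum_{Z'}c'_{b,Z'}=s(F_b)+\sum_Zs(S^*_{b,Z})\le1,$$

so (A) holds. Each previously unfixed large item is now fixed once or wasted once. All mass of small items in the old cells went to new cells or to waste. So (B) holds.

Each newly fixed pair raises the number of fixed colours by 1, and lowers $c'_{b,Z'}/t'$ by more than 1. This proves assertion 2.

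**Step 7: bounding the waste.** The waste changed in three ways.

*Rounding the waste options.* The mass of each colour increases by at most $D$. The total size increases by at most $D$, by summation by parts along the list sorted by size.

*Unrouted pieces.* A colour lies in at most $\ell(\ell+1)$ nodes, so its mass increases by $O(DL^2)$. There are at most $\ell L|\mathcal P'|$ trees. By (3), the total size added is at most

$$\ell L|\mathcal P'|\sum_{i=0}^{\ell}2^i\cdot D\cdot2R\,2^{-i}t'=O(DL^5|\mathcal P'|t').$$

*Unmatched item options.* There are at most $2D$ of these per node $U$ of depth $\log_2R$. Each wastes its large pair and the contents of its slots. Together these form a random bundle with colours in $U$ and size at most $2t$. So the mass of each colour increases by at most $2D\ell$, and the total size added is at most

$$\ell L|\mathcal P'|\cdot R\cdot2D\cdot2t=O(DL^4|\mathcal P'|t).$$

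Finally, make the state sparse. Assertion 3 follows. ∎

## 4. Proof of Theorem 2

The given fractional packing is a state with one zone, threshold 1, budgets 1, no fixed pairs and no waste. Make it sparse. Apply Lemma 6 with no splitting, zero costs and $t'=L^{-2}$, for which (2) holds. Call the result state 0. Its heights are at most $L^2$, and its waste has norm $O(DL^4)$.

We construct states $d=1,\dots,3L$. State $d$ has a partition $\mathcal P_d$ into at most $2^d$ zones, and threshold

$$t_d=L^{-2}\Big(\frac{1+1/L}2\Big)^d.$$

Let $\pi(\mathcal P)$ count the unordered pairs of distinct colours that share a zone of $\mathcal P$. We maintain the invariant

$$\Phi_d:=2^{-d}\sum_{(b,Z)}\exp\big(h(b,Z)/L\big)+2^d\pi(\mathcal P_d)<8^L.\tag{5}$$

It holds initially, since $\Phi_0\le 2^L\exp(L)+4^L<8^L$.

**From state $d<3L$ to state $d+1$.** By (5), $\exp(h(b,Z)/L)\le64^L$, so every height is at most $5L^2$. Since $t_d/2\le t_{d+1}\le t_d$, condition (2) holds with $t'=t_{d+1}$.

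For a scenario $\sigma=(b,Z,S)$, define $u_\sigma:Z\to[0,1]$ as follows. It equals 1 on $\mathrm{col}(F_b)\cap Z$, equals $s(e)/t_d$ at $\gamma$ if $(e,\gamma)\in S$, and is 0 elsewhere. Then $u_\sigma(Z)\le h(b,Z)$.

A map $g:\Gamma\to\{0,1\}$ splits each zone $Z$ into the sets $Z_j=Z\cap g^{-1}(j)$. Let $\mathcal P^g$ be the resulting partition, with empty parts dropped, and put

$$\varphi_\sigma(g)=\sum_{j\in\{0,1\}}\ \prod_{\gamma\in Z_j}\Big(1+\frac{2u_\sigma(\gamma)}L\Big).$$

For uniformly random $g$,

$$\mathbb E\varphi_\sigma(g)=2\prod_{\gamma\in Z}\Big(1+\frac{u_\sigma(\gamma)}L\Big)\le2\exp\big(h(b,Z)/L\big),\qquad\mathbb E\pi(\mathcal P^g)=\tfrac12\pi(\mathcal P_d).$$

By conditional expectations, we find $g$ with

$$2^{-d-1}\sum_\sigma\mu_\sigma\varphi_\sigma(g)+2^{d+1}\pi(\mathcal P^g)\le\Phi_d.\tag{6}$$

Obtain state $d+1$ from Lemma 6, using $\mathcal P'=\mathcal P^g$, $t'=t_{d+1}$ and the costs $\varphi_\sigma(g)$. If $\sigma$ is the scenario chosen for $(b,Z)$, assertion 2 gives

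$$\frac{h'(b,Z_j)}L\le\frac{t_d}{t_{d+1}}\cdot\frac{u_\sigma(Z_j)}L=\frac{2u_\sigma(Z_j)}{L+1}.$$

The inequality $\ln(1+x)\ge2x/(2+x)$ for $x\ge0$ implies $\ln(1+2u/L)\ge2u/(L+1)$ for $u\in[0,1]$. Therefore $\sum_j\exp(h'(b,Z_j)/L)\le\varphi_\sigma(g)$. Assertion 1 and (6) now give $\Phi_{d+1}\le\Phi_d$, so (5) is maintained.

**Total waste.** For $d<3L$ we have

$$|\mathcal P_{d+1}|\,t_d\le2L^{-2}(1+1/L)^{3L}=O(L^{-2}).$$

By assertion 3, each of the $3L$ steps adds $O(DL^3)$ to $\|z\|$. In the final state, therefore,

$$W:=\lceil\|z\|\rceil=O(DL^4)=O(L^7).$$

**Finishing.** At $d=3L$, (5) forces $\pi(\mathcal P_d)=0$. Every zone is now a single colour, so every bundle in a cell has at most one pair.

Form a bipartite graph with the unfixed items on one side. On the other side put the cells, each of capacity 1, and one waste vertex of capacity $W$ for each colour. Join item $e$ at cost 0 to the cells in which it occurs with positive probability. Join it at cost $s(e)$ to the waste vertex of $\gamma$ whenever $z_{e,\gamma}>0$.

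The state gives a fractional assignment of all these items, of cost at most $W$. Minimum-cost flow gives an integral one of cost at most $W$.

Put each item assigned to a cell $(b,\{\gamma\})$ in bin $b$, with colour $\gamma$. This pair is allowed, $\gamma\notin\mathrm{col}(F_b)$, and the item's size is at most the cell's budget. By (A), all $m$ bins are feasible.

The remaining items have total size at most $W$, with at most $W$ assigned to each colour. Split them into $W$ bundles, ignoring sizes. Next Fit packs each such bundle $S$ in at most $2s(S)+1$ bins. This uses at most $3W=O(L^7)$ further bins. ∎

## 5. Proof of Theorem 1

Theorem 2 already gives an error polylogarithmic in $n$. To replace $n$ by LP, we apply it to only polynomially many items in LP, and reserve space for the others.

By [2, Section 3], a feasible solution of the configuration LP with value at most $(1+\varepsilon)\mathrm{LP}$ can be computed in time polynomial in the input length and $1/\varepsilon$. Take such a solution $x$ with $\varepsilon=1/n$, and put $m=\max\{4,\lceil\sum_Cx_C\rceil\}$. Then

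$$m\le\mathrm{LP}+4,\qquad s(E)\le m,\qquad|G|\le mk_G\quad\text{for every group }G.$$

**Step 1: a small core.** The *head* of a configuration consists of its $8m^4$ largest items, or all its items if it has fewer. Ties are broken by a fixed order. Let $K_0$ be the set of items that lie in the heads of configurations of total weight at least $1/m$. Then $|K_0|\le q:=8m^6$.

Let the *core* $K$ be the union of $K_0$ and all groups $G$ that meet $K_0$ and have $k_G\le mq$. Then $|K|\le q+m^2q^2=O(m^{14})$.

A group $G\not\subseteq K$ either misses $K$, or has $k_G>mq$ and $|G\cap K|\le q$. In both cases,

$$k'_G:=k_G-|G\cap K|\ge(1-1/m)k_G.\tag{7}$$

**Step 2: creating slack.** Replace each configuration $C$ by $m$ copies, each of weight $x_C/(m-1)$. From the $j$th copy delete the head items outside $K_0$, and also the head items whose position in the head is congruent to $j$ modulo $m$.

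Every item is still covered with weight at least 1. An item of $K_0$ survives in at least $m-1$ copies of each configuration containing it. Any other item lies outside the head in configurations of weight at least $1-1/m$, and survives in all $m$ copies of those.

The total weight is now at most $m^2/(m-1)\le B:=m+2$. Delete surplus occurrences so that each item has coverage exactly 1; this splits at most one configuration per item. Add the empty configuration to make the total weight exactly $B$.

For a resulting configuration $C$, put $\rho(C)=1-s(C\cap K)$. Then

$$s(C\setminus K)\le\rho(C),\qquad s(e)\le\frac{\rho(C)}{8m^3}\quad\text{for all }e\in C\setminus K.\tag{8}$$

For the second inequality, note that $e$ was outside the head of the original configuration. That head was therefore full, and at least $8m^3$ items of size at least $s(e)$ were deleted from it.

**Step 3: packing the core.** Sort the configurations by nondecreasing $\rho$. Cut them into $B$ consecutive blocks of weight 1, splitting weights at the boundaries. Let $\rho_j$ be the largest value of $\rho$ in block $j$, and create a dummy item $d_j$ of size $\rho_j$.

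Form a coloured instance on $K$ and the dummies. Give each group $G$ its own $\min\{k_G,|G\cap K|\}$ colours, all allowed for its core items. The dummies share one further colour.

This instance has a fractional packing in $B+1$ bins. For $j\le B$, bin $j$ draws a configuration $C$ from block $j$. It holds $C\cap K$, coloured with distinct allowed colours, and also $d_{j-1}$ if $j>1$. This fits because $\rho_{j-1}\le\rho(C)$. The last bin holds $d_B$.

Theorem 2 gives a packing in $m+O(\log^7m)$ bins, which respects all group capacities. The dummies lie in distinct bins, since they share a colour. Remove them, and number the bins so that bin $j\le B$ has free space at least $\rho_j$.

Open two more empty bins, number them $B+1$ and $B+2$, and set $\rho_{B+1}=\rho_{B+2}=1$. Put $J=B+2\le2m$.

**Step 4: adding the other items.** Introduce a variable $y_{ej}\ge0$ for each $e\notin K$ and $j\le J$ with $s(e)\le\rho_j/(8m^3)$. Consider the constraints

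$$\sum_jy_{ej}=1\quad(e\notin K),\qquad\sum_{e\in G\setminus K}y_{ej}\le k'_G\quad(G\not\subseteq K,\ j\le J),\tag{9}$$

$$\sum_es(e)y_{ej}\le(1-1/m)\rho_j\quad(j\le J).\tag{10}$$

This system is feasible. For $j\le B$, let $y_{ej}$ be $1-1/m$ times the weight of the configurations in block $j$ that contain $e$. For the two new bins, let $y_{ej}=1/(2m)$. By (8), only existing variables are used, and each item's values sum to 1. The inequalities for $j\le B$ follow from (7) and (8). Those for the new bins follow from $|G|/(2m)\le k_G/2\le k'_G$ and $s(E)/(2m)\le1/2$.

Compute a vertex $y$ of this system. For each group $G\not\subseteq K$, nonnegativity and (9) define a polytope $Q_G$ in the variables of $G$. It is a bipartite assignment polytope with integer capacities, so it is integral. Call an item or a group *fractional* if one of its variables is fractional in $y$.

*At most $J$ groups are fractional.* The restriction of $y$ to a fractional group is not a vertex of $Q_G$, so it can move both ways within $Q_G$ along some nonzero direction. Given $J+1$ such groups, some nontrivial linear combination of their directions preserves all $J$ left sides of (10). This contradicts $y$ being a vertex.

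*Each group has at most $2J$ fractional items.* A group with $a$ fractional items has at least $2a$ fractional variables. These occur in at most $a+2J$ of the constraints (9) and (10). If $a>2J$, some nonzero perturbation of these variables preserves the left sides of all those constraints. This is again a contradiction.

So at most $2J^2\le8m^2$ items are fractional. For each $G$, use bipartite flow to find an integral point of $Q_G$ supported within the support of $y$. Only fractional items change their assignment. The total size assigned to bin $j$ is therefore at most

$$(1-1/m)\rho_j+8m^2\cdot\frac{\rho_j}{8m^3}=\rho_j,$$

which fits in its free space. A bin holds at most $|G\cap K|+k'_G=k_G$ items of each group $G\not\subseteq K$. Groups contained in $K$ were handled in Step 3.

All items are now feasibly packed in $m+O(\log^7m)=\mathrm{LP}+O(\log^7(\mathrm{LP}+2))$ bins, and every step takes polynomial time. ∎

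**Remark.** The partial colouring theorem only affects the exponent. In Lemma 3, one can instead cut the lists into blocks of $4\Delta$ active options, and take a minimum-cost vertex preserving the agent sums and the full-block sums. Of $a$ active options, at most $a/2+a/4$ stay active, and each prefix changes by at most $4\Delta$. This gives $D=O(L^4)$, and proves both theorems with exponent 8.
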